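\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bs}{\backslash}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\kL}{\mathfrak{k}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{reg}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{bmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic torsion of hyperbolic manifolds with cusps]
{The growth of the analytic torsion of hyperbolic manifolds with cusps}
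\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M\"uller and Pfaff on the growth of the
analytic torsion of an odd-dimensional hyperbolic manifold of finite volume along
a ray of representations. The cusps are controlled by a single estimate for the
heat kernel of hyperbolic space. Neither Eisenstein series nor the Fourier
transform of weighted orbital integrals are needed. The method also gives a
smaller error term.
\end{abstract}

\maketitle

\section{Introduction}

Let $d=2n+1\ge3$, $G=\Spin(d,1)$ and $K=\Spin(d)$. Consider a torsion free lattice
$\Gamma\subset G$ and the hyperbolic manifold $X=\Gamma\bs\bH^d$. A
finite-dimensional irreducible representation $\tau$ of $G$ defines a flat bundle
$E_\tau$ over $X$, which carries the admissible metric of \cite{MM}. We write
$\Delta_p(\tau)$ for the Laplacian on $p$-forms with values in $E_\tau$. Given
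natural numbers $\tau_1\ge\dots\ge\tau_{n+1}$ and $m\in\N$, denote by $\tau(m)$ the
representation of highest weight $(\tau_1+m,\dots,\tau_{n+1}+m)$. Its dimension is
a polynomial in $m$ of degree $n(n+1)/2$. For compact $X$, the growth of the
analytic torsion $T_X(\tau(m))$ was determined by M\"uller \cite{Mu1} in dimension
three and by M\"uller and Pfaff \cite{MP1} in all odd dimensions. Bismut, Ma and
Zhang \cite{BMZ} treated much more general compact manifolds.

In \cite{MP2}, M\"uller and Pfaff passed to manifolds with cusps, under the
hypothesis that
\begin{equation}\label{hyp}
\Gamma\cap P=\Gamma\cap N_P
\end{equation}
for each $\Gamma$-cuspidal parabolic subgroup $P$ with unipotent radical $N_P$.
We recall their definition of the torsion. Let $X(Y)$ be the part of $X$ below
height $Y$. The integral over $X(Y)$ of the pointwise trace of the heat kernel of
$\Delta_p(\tau)$ has the form $a(t)\log Y+b(t)+o(1)$ as $Y\to\infty$, and
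$\Tr_{\reg}(e^{-t\Delta_p(\tau)})$ is the finite part $b(t)$. For $\tau=\tau(m)$
one puts
\begin{equation}\label{deftor}
\begin{split}
K(t,\tau)&:=\sum_{p=0}^d(-1)^pp\,\Tr_{\reg}\bigl(e^{-t\Delta_p(\tau)}\bigr),\\
\log T_X(\tau)&:=\frac12\frac{d}{ds}\Big|_{s=0}
\left(\frac1{\Gamma(s)}\int_0^\infty t^{s-1}K(t,\tau)\,dt\right),
\end{split}
\end{equation}
where the integral is continued analytically from $\Re(s)>d/2$. For large $m$, the
existence of the finite parts and of this continuation will come out of our proof.
The purpose of this paper is to give a simple proof of the main theorem of
\cite{MP2}.

\begin{thrm}[M\"uller--Pfaff]\label{theo1}
Suppose that $\Gamma$ satisfies \eqref{hyp}, and put
$C(n):=(-1)^{n-1}n!/(2\pi^n)$. Then, as $m\to\infty$,
\[
\log T_X(\tau(m))=-C(n)\vol(X)\,m\dim\tau(m)
+O\bigl(m^{\frac{n(n+1)}2}\log m\bigr).
\]
\end{thrm}

\begin{bmrk}
In the arXiv version of \cite{MP2} the constant $C(n)$ is said to be positive.
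This is true only for odd $n$, as the factor $(-1)^{n-1}$ in the explicit
expression printed there already indicates. That expression is our $C(n)$
multiplied by the leading coefficient of $\dim\tau(m)$ for
$\tau_1=\dots=\tau_{n+1}$.
\end{bmrk}

The main term comes from the $L^2$-torsion $T^{(2)}_X(\tau(m))$, and it is shown in
\cite{MP2} that the logarithms of the two torsions differ by
$O(m^{n(n+1)/2}\log m)$. With one further page, our argument gains a factor
$m^{2n-1}$.

\begin{thrm}\label{theo2}
Suppose that $\Gamma$ satisfies \eqref{hyp}. Then, as $m\to\infty$,
\[
\log T_X(\tau(m))=\log T^{(2)}_X(\tau(m))
+O\bigl(m^{\frac{(n-1)(n-2)}2}\log m\bigr).
\]
In particular, Theorem \ref{theo1} holds without the factor $\log m$.
\end{thrm}

For $n=1$ and $\tau_1=\tau_2$, this can also be read off from an exact formula of
Pfaff \cite[Theorem 1.2]{Pf}, which shows that in this case the bound $O(\log m)$
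is attained.

The proof of Theorem \ref{theo1} in \cite{MP2} uses Eisenstein series, the
Maass--Selberg relations and the Selberg trace formula. Its parabolic terms are
evaluated by means of Hoffmann's Fourier transform of weighted orbital integrals
\cite{Ho}, explicit formulas for the Knapp--Stein operators, and Kostant's theorem.
Fedosova's extension to orbifolds \cite{Fe} also rests on the invariant trace
formula. M\"uller \cite{Mu2} later avoided the results of \cite{Ho} in the proof of
the small time expansion of the regularized trace, but there the representation is
fixed. Closest to our approach is the treatment of the compact case in \cite{MP1},
which combines a Weitzenb\"ock formula with domination by the scalar heat kernel
\cite{DL}. In the introduction of \cite{MP2} the extension of that method to
finite volume is raised as a problem, with the parabolic terms named as the
obstacle.

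Domination alone is indeed too weak: it gives the cusps an apparent size of
$m\log m\cdot\dim\tau(m)$, which exceeds the main term. The missing factor $1/m$
comes from two observations. First, the Weitzenb\"ock term of
$\Delta_p(\tau(m))$ is the \emph{scalar} $m^2$ up to an error $O(m)$, and the
relevant times are $t\approx m^{-2}$. Second, the alternating sum
$\sum_p(-1)^pp\tr\wedge^p(k)$ vanishes at the identity of $\SO(d)$. The heat
kernels of all homogeneous bundles are averages over $K$ against one positive
function on $G$. Hence the two observations can be combined in an inequality
between functions on $K$, and this inequality passes to the heat kernels. The
result is Proposition \ref{key}. What remains is to count lattice points and to
evaluate the identity contribution by the Plancherel formula. No result of
\cite{MP2} is used.

Several of the tools are classical. The averaging formula is the analytic form of
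stochastic parallel transport \cite{Ma}; a variant with an elliptic operator on $G$
appears in \cite{BM}. The vanishing of alternating sums is the familiar mechanism
of local index theory \cite{BGV}. The summation over the translations of a cusp
goes back to Selberg, see \cite{Wa}. The computation of the $L^2$-torsion follows
\cite{MP1} and \cite{BV}, with Weyl's character formula in place of Kostant's
theorem, and is included in order to determine $C(n)$.

Section \ref{secpre} contains the notation. In section \ref{secbl} we describe the
heat kernels of homogeneous bundles, and in section \ref{secreg} we compute the
finite part directly from the sum over $\Gamma$. The basic estimate is proved in
section \ref{sector}. Section \ref{secl2} deals with the $L^2$-torsion, and section
\ref{secpf} completes the proofs.

\section{Preliminaries}\label{secpre}

Throughout, $\tau=\tau(m)$. The letters $C,c$ denote positive constants which may
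depend on $X$ and $\tau_1,\dots,\tau_{n+1}$, but not on $m$ or $t$.

\subsection{}
Let $\gL=\kL\oplus\pL$ be the Cartan decomposition. We scale the Killing form
$\langle\cdot,\cdot\rangle$ so that $\bH^d=G/K$ has curvature $-1$. Choose an
orthonormal basis $P_0,\dots,P_{2n}$ of $\pL$, and for $1\le j\le2n$ put
\[
Z_j:=[P_0,P_j],\qquad N_j:=P_j+Z_j.
\]
Then $[P_0,N_j]=N_j$ and $[Z_j,N_j]=P_0$. Let $M\cong\Spin(2n)$ be the centralizer
of $P_0$ in $K$. The $Z_j$ form an orthonormal basis, for
$-\langle\cdot,\cdot\rangle$, of the orthogonal complement of the Lie algebra of
$M$ in $\kL$. So the Casimir elements of $G$, $K$ and $M$ are related by
\[
\Omega=\sum_{j=0}^{2n}P_j^2+\Omega_K,\qquad
\Omega_K=\Omega_M-\sum_{j=1}^{2n}Z_j^2 .
\]
For $u\in\R$ and $v\in\R^{2n}$ let $a_u:=\exp(uP_0)$ and
$n_v:=\exp(\sum v_jN_j)$. The map $(v,y)\mapsto n_va_{\log y}K$ identifies the
upper half-space with $\bH^d$. Compact groups are given volume one, and $G$ is
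given the Haar measure $e^{-2nu}\,dv\,du\,dk$ in the coordinates $g=n_va_uk$. The
distance $r(g)$ from $K$ to $gK$ satisfies
\begin{equation}\label{dist}
\cosh r(n_va_u)=\cosh u+\tfrac12e^{-u}|v|^2 .
\end{equation}
We call a function on $G$ \emph{central} if it is invariant under conjugation by
$K$. If $h$ is central, then $h(n_v)$ depends only on $|v|$, because $M$ is
transitive on the spheres of $\R^{2n}$.

\subsection{}
Put $\lambda_j:=m+\tau_{j+1}+n-j$ for $j=0,\dots,n$, so that
$\lambda_0>\dots>\lambda_n>0$. For $\nu\in\hat K$ let $(\nu_1,\dots,\nu_n)$ be its
highest weight. For $\sigma\in\hat M$ let $\mu(\sigma)=(\mu_1,\dots,\mu_n)$ be the
sum of its highest weight and $(n-1,\dots,1,0)$. The Casimir eigenvalues are
\begin{equation}\label{cas}
\tau(\Omega)=\sum_{j=0}^n(\lambda_j^2-j^2),\quad
\nu(\Omega_K)=\sum_{j=1}^n\nu_j(\nu_j+d-2j),\quad
\sigma(\Omega_M)=\sum_{j=1}^n\bigl(\mu_j^2-(j-1)^2\bigr).
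\end{equation}

\subsection{}
By \eqref{hyp}, the cusps of $X$ have the following description. There are
$g_1,\dots,g_\kappa\in K$ and lattices $\Lambda_j\subset\R^{2n}$ such that the
stabilizer in $\Gamma$ of the $j$-th cusp is
$\Gamma_j=\{g_jn_vg_j^{-1}:v\in\Lambda_j\}$. Let
$\cB_j(Y):=g_j\{(v,y):y>Y\}$. There is $Y_0\ge1$ such that $\gamma\cB_i(Y_0)$
meets $\cB_j(Y_0)$ only if $i=j$ and $\gamma\in\Gamma_j$. For $Y\ge Y_0$, the set
$X(Y)$ is the complement in $X$ of the cusps $\Gamma_j\bs\cB_j(Y)$. It is compact.

\section{Bochner Laplace operators}\label{secbl}

Consider the left invariant operator $L:=-\sum_{j=0}^{2n}P_j^2$ on $G$. It is
essentially self-adjoint on $C_c^\infty(G)$, and it is hypoelliptic since $\pL$
generates $\gL$. We need the following standard facts about its heat semigroup
\cite{Hu}, \cite{Hor}. There are smooth probability densities $q_t\ge0$ on $G$
with $(e^{-tL}f)(x)=\int_Gq_t(g)f(xg)\,dg$. If $f$ and its left invariant
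derivatives are bounded, then
\begin{equation}\label{dynkin}
\int_Gq_tf\,dg=f(1)-\int_0^t\int_Gq_s\,Lf\,dg\,ds .
\end{equation}
As $L$ commutes with right translations by $K$, the function $q_t$ is central.

For a continuous function $\phi$ on $K$, with scalar or matrix values, define
\[
H_t[\phi](g):=\int_Kq_t(gk^{-1})\phi(k)\,dk,\qquad g\in G.
\]
If $\phi$ is a class function, $H_t[\phi]$ is central. Since $q_t\ge0$,
\begin{equation}\label{pos}
\|\phi\|\le\psi\ \text{ on }K\quad\Longrightarrow\quad
\|H_t[\phi]\|\le H_t[\psi]\ \text{ on }G.
\end{equation}

Let $\nu$ be a finite-dimensional unitary representation of $K$. Sections of the
associated bundle over $\bH^d$ are functions on $G$ with
$f(gk)=\nu(k)^{-1}f(g)$, and the Bochner Laplace operator of the canonical
connection acts on them as $L$. Averaging over $K$, we find for such $f$
\[
(e^{-tL}f)(x)=\int_GH_t[\nu](g)f(xg)\,dg .
\]
Thus $H_t[\nu]$ is the heat kernel of the bundle. It satisfies
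$H_t[\nu](gk)=H_t[\nu](g)\nu(k)$. In particular, $H_t[1]$ is the scalar heat kernel
of $\bH^d$, for which one has \cite[Theorem 3.1]{DM}
\begin{equation}\label{gauss}
H_t[1](g)\le Ct^{-d/2}e^{-r(g)^2/4t},\qquad t>0 .
\end{equation}
The integral of $H_t[\nu]$ over a horosphere is a one-dimensional heat kernel.

\begin{lem}\label{abel}
Let $B_\nu:=-\sum_{j=1}^{2n}\nu(Z_j)^2=\nu(\Omega_K)-\nu(\Omega_M)$. Then
$B_\nu\ge0$ and
\[
e^{-nu}\int_{\R^{2n}}H_t[\nu](n_va_u)\,dv
=\frac{e^{-u^2/4t}}{\sqrt{4\pi t}}\,e^{-t(n^2+B_\nu)} .
\]
\end{lem}

\begin{proof}
The $\nu(Z_j)$ are skew-adjoint, so $B_\nu\ge0$. For $z\in i\R$ define
$F(n_va_uk):=e^{zu}\nu(k)^{-1}$. This function and its left invariant derivatives
are bounded. Both $F$ and $LF$ obey the rule $f(n_va_uk)=e^{zu}\nu(k)^{-1}f(1)$,
so $LF=F\cdot(LF)(1)$. For $j\ge1$ we have
\[
P_j^2=(N_j-Z_j)^2=N_j^2-2N_jZ_j-P_0+Z_j^2 .
\]
Applied to $F$, the first two terms vanish at $1$, because $F$ is left invariant
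under the $n_v$. Hence $(LF)(1)=-z^2+2nz+B_\nu$, and \eqref{dynkin} gives
\[
e^{t(z^2-2nz-B_\nu)}=\int_Gq_tF\,dg
=\int_\R e^{zu}\left(e^{-2nu}\int_{\R^{2n}}H_t[\nu](n_va_u)\,dv\right)du .
\]
The expression in parentheses is continuous in $u$ by \eqref{dist}, \eqref{pos}
and \eqref{gauss}. By Fourier inversion it equals
$(4\pi t)^{-1/2}e^{-(u+2nt)^2/4t}e^{-tB_\nu}$, which is the assertion.
\end{proof}

\section{The regularized trace}\label{secreg}

For a central function $h$ and $x=gK$, the value $h(g^{-1}\gamma g)$ depends only
on $x$ and $\gamma$. We determine the finite part of the integral of the sum of
these values.

\begin{prop}\label{geom}
There is a measurable function $w$ on $(0,\infty)$ with
$|w(\rho)|\le C(1+\log^+(1/\rho))$ which has the following property. Let $h$ be a
continuous central function with $|h(g)|\le Ae^{-r(g)^2/4t}$ for some $A,t>0$.
Then, as $Y\to\infty$,
\[
\int_{X(Y)}\sum_{\gamma\in\Gamma}h(g^{-1}\gamma g)\,dx
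=\kappa\log Y\int_{\R^{2n}}h(n_v)\,dv+\vol(X)h(1)+U(h)+R(h)+o(1),
\]
where
\[
U(h)=\int_{\R^{2n}}h(n_v)w(|v|)\,dv,\qquad |R(h)|\le CAe^{-c/t+8d^2t},
\]
with $C,c$ depending only on $X$.
\end{prop}

\begin{proof}
The term $\gamma=1$ gives $\vol(X)h(1)+o(1)$. We lift the points of the $j$-th cusp
to $\cB_j(Y_0)$ and divide the other terms into two classes.

\emph{The terms with $x\in\cB_j(Y_0)$ and $\gamma\in\Gamma_j-\{1\}$.}
Let $|\Lambda_j|$ be the covolume of $\Lambda_j$ and let $\omega:=\vol(S^{2n-1})$.
Put
\[
S_j(\rho):=\frac{|\Lambda_j|}{\omega}
\sum_{b\in\Lambda_j,\ 0<|b|\le\rho}|b|^{-2n}.
\]
A ball of large radius $\rho$ contains
$\omega\rho^{2n}/(2n|\Lambda_j|)+O(\rho^{2n-1})$ lattice points. By partial
summation, $S_j(\rho)=\log\rho+c_j+o(1)$ as $\rho\to\infty$, for some $c_j\in\R$.
Consequently
\begin{equation}\label{Sbound}
|S_j(\rho)-\log\rho|\le C\bigl(1+\log^+(1/\rho)\bigr),\qquad\rho>0 .
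\end{equation}
The function $h(n_v)$ is radial, and it decreases rapidly by \eqref{dist}.
Substituting $\rho=|b|/y$, we see that the terms in question contribute
\[
|\Lambda_j|\sum_{b\in\Lambda_j-\{0\}}\int_{Y_0}^Yh(n_{b/y})\,\frac{dy}{y^{2n+1}}
=\int_{\R^{2n}}h(n_v)\bigl(S_j(|v|Y)-S_j(|v|Y_0)\bigr)\,dv .
\]
By \eqref{Sbound}, the function $S_j(\rho Y)-S_j(\rho Y_0)-\log Y$ is bounded by
$C(1+\log^+(1/\rho))$, uniformly in $Y\ge Y_0$. As $Y\to\infty$ it converges to
$w_j(\rho):=\log\rho+c_j-S_j(\rho Y_0)$. Dominated convergence now yields the term
with $\log Y$ and the term $U(h)$, with $w:=\sum_jw_j$.

\emph{The remaining terms.}
For each $x$ there is a point $x'$ lying over $X(Y_0)$ such that
\begin{equation}\label{half}
r_\gamma:=\dist(x',\gamma x')\le2\dist(x,\gamma x)
\end{equation}
for all remaining $\gamma$. If $x$ lies over $X(Y_0)$, take $x'=x$. If
$x\in\cB_j(Y_0)$, let $x'$ be the nearest point of the boundary of this horoball,
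and let $\ell=\dist(x,x')$. For $\gamma\notin\Gamma_j$ the open balls of radius
$\ell$ about $x$ and $\gamma x$ lie in disjoint horoballs. Thus
$2\ell\le\dist(x,\gamma x)$, and \eqref{half} follows from the triangle inequality.

Since $X(Y_0)$ is compact, the points of $\Gamma x'$ are at mutual distance at
least $r_0$, where $r_0>0$ depends only on $X$. Balls of radius $\rho$ in $\bH^d$
have volume $O(e^{(d-1)\rho})$, so $\sum_\gamma e^{-dr_\gamma}\le C$. For
$\gamma\ne1$ we have $r_\gamma^2/16t\ge r_0^2/32t+dr_\gamma-8d^2t$. Hence the sum
of the absolute values of the remaining terms is at most
\[
A\sum_{\gamma\ne1}e^{-r_\gamma^2/16t}\le CAe^{-r_0^2/32t+8d^2t},
\]
uniformly in $x$. As $X$ has finite volume, we can take for $R(h)$ the integral
over $X$ of the sum of these terms.
\end{proof}

\section{The analytic torsion}\label{sector}

The bundle of $E_\tau$-valued $p$-forms is associated with the unitary
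representation $\nu_p:=\wedge^p\Ad^*_\pL\otimes\,\tau$ of $K$. By Kuga's formula
\cite[(6.9)]{MM},
\[
\Delta_p(\tau)=-\Omega+\tau(\Omega)=L+W_p,\qquad
W_p:=\tau(\Omega)-\nu_p(\Omega_K).
\]
The self-adjoint endomorphism $W_p$ commutes with $\nu_p(K)$ and with $L$.
Therefore the heat kernel on $\bH^d$ is $H_t[e^{-tW_p}\nu_p]$, and the heat kernel
on $X$ is obtained from it by summation over $\Gamma$. By \eqref{pos} and
\eqref{gauss}, Proposition \ref{geom} applies to its trace. So the regularized
traces exist, and if we put
\[
\phi_t(k):=\sum_{p=0}^d(-1)^pp\,\tr\bigl(e^{-tW_p}\nu_p(k)\bigr),\qquad
h_t:=H_t[\phi_t],
\]
then
\begin{equation}\label{dec}
K(t,\tau)=\vol(X)h_t(1)+U(h_t)+R(h_t).
\end{equation}
We now make precise the two observations of the introduction.

\begin{lem}\label{weitz}
One has $\|W_p-m^2\|\le Cm$ for all $p$.
\end{lem}

\begin{proof}
By the branching law \cite[Chapter 8]{GW}, the $K$-types $\nu$ of $\tau$ satisfy
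$m+\tau_{j+1}\le\nu_j\le m+\tau_j$. Tensoring with $\wedge^p\pL^*$ changes a
highest weight by a weight of $\wedge^p\pL^*$. Thus every $K$-type $\nu$ of
$\nu_p$ has $\nu_j=m+O(1)$ for all $j$. By \eqref{cas} we get
$\nu(\Omega_K)=nm^2+O(m)$, while $\tau(\Omega)=(n+1)m^2+O(m)$.
\end{proof}

For $k\in K$ let $1,e^{\pm i\theta_1},\dots,e^{\pm i\theta_n}$ be the eigenvalues
of $\Ad_\pL(k)$. Define
\begin{equation}\label{delta}
\begin{split}
\beta(k)&:=d-\tr\Ad_\pL(k)=\sum_{j=1}^n(2-2\cos\theta_j),\\
\delta(k)&:=\sum_{p=0}^d(-1)^pp\,\tr\wedge^p\Ad_\pL^*(k)
=-\prod_{j=1}^n(2-2\cos\theta_j).
\end{split}
\end{equation}
The last equality is obtained by differentiating $\det(1-x\Ad_\pL(k))$ at $x=1$.
Clearly $\phi_0=\delta\cdot\tr\tau$ and $|\delta|\le4^{n-1}\beta$.

\begin{prop}\label{key}
For all sufficiently large $m$ and all $t>0$,
\begin{align}
|h_t(g)|&\le C\dim\tau\cdot e^{-tm^2/2}\,t^{-d/2}e^{-r(g)^2/4t},\label{key1}\\
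\int_{\R^{2n}}|h_t(n_v)|\,dv&\le C\dim\tau\cdot e^{-tm^2/2}\,m\sqrt t .\label{key2}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{weitz} and the mean value theorem, we have for large $m$
\[
\|e^{-tW_p}\|\le e^{-tm^2/2},\qquad
\|e^{-tW_p}-e^{-tm^2}\|\le Ctm\,e^{-tm^2/2}.
\]
The first inequality gives $|\phi_t|\le C\dim\tau\cdot e^{-tm^2/2}$, so
\eqref{key1} follows from \eqref{pos} and \eqref{gauss}. The second gives
\[
|\phi_t|\le e^{-tm^2}|\phi_0|+C\dim\tau\cdot tm\,e^{-tm^2/2}
\le C\dim\tau\cdot e^{-tm^2/2}(\beta+tm).
\]
By Lemma \ref{abel}, applied to the trivial representation and to $\Ad_\pL$,
\[
\int H_t[1](n_v)\,dv\le\frac1{\sqrt{4\pi t}},\qquad
\int H_t[\beta](n_v)\,dv
=\frac{e^{-n^2t}}{\sqrt{4\pi t}}\tr\bigl(1-e^{-tB_{\Ad_\pL}}\bigr)\le C\sqrt t .
\]
Now \eqref{key2} follows from \eqref{pos}.
\end{proof}

\section{$L^2$-torsion}\label{secl2}

The $L^2$-torsion \cite{Lo} is defined by \eqref{deftor} with $K(t,\tau)$ replaced
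by $\vol(X)h_t(1)$. To compute it we use Harish-Chandra's Plancherel theorem in the
following form. For a central $K$-finite Schwartz function $h$ on $G$,
$\sigma\in\hat M$ and $\xi\in\R$, put
\[
\Theta_{\sigma,\xi}(h):=\int_M\int_\R\int_{\R^{2n}}
h(n_va_uk)\,e^{(i\xi-n)u}\,\overline{\tr\sigma(k)}\,dv\,du\,dk .
\]
These are the characters of the principal series \cite[(10.21)]{Kn}. By \cite{HC}
and \cite[Theorem 13.2]{Kn} there is a constant $c_n$ such that
\begin{equation}\label{planch}
h(1)=c_n\sum_{\sigma\in\hat M}\dim\sigma\int_\R\Theta_{\sigma,\xi}(h)
\prod_{j=1}^n\bigl(\xi^2+\mu_j(\sigma)^2\bigr)\,d\xi .
\end{equation}
For $\nu\in\hat K$ the function $H_t[\tr\nu]$ is a Schwartz function
\cite[Proposition 2.4]{BM}, and Lemma \ref{abel} gives
\begin{equation}\label{char}
\Theta_{\sigma,\xi}(H_t[\tr\nu])
=[\nu:\sigma]\,e^{-t(\xi^2+n^2+\nu(\Omega_K)-\sigma(\Omega_M))}.
\end{equation}
Taking $\nu=1$ and using $H_t[1](1)\sim(4\pi t)^{-d/2}$ as $t\to0$, we find
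\[
c_n^{-1}=(4\pi)^{d/2}\,\Gamma(d/2)=2\pi^{n+1}(2n)!/n! .
\]

\begin{prop}\label{l2}
The Mellin transform of $h_t(1)$ converges for $\Re(s)>d/2$ and has a meromorphic
continuation which is regular at $s=0$. Moreover,
\[
\log T^{(2)}_X(\tau)=-C(n)\vol(X)\dim\tau\cdot\bigl(m+O(1)\bigr).
\]
\end{prop}

\begin{proof}
We first decompose $\phi_0|_M$ into characters. For a root system of type $D$ and a
weight $\mu$, the numerator and the denominator in Weyl's character formula are
\[
A_\mu(\theta)=\tfrac12\det(2\cos\mu_j\theta_a)+\tfrac12\det(2i\sin\mu_j\theta_a),
\qquad\prod_{a<b}(2\cos\theta_a-2\cos\theta_b).
\]
Apply this to $\tau$, with $\mu=(\lambda_0,\dots,\lambda_n)$ and angles
$\theta_0=0,\theta_1,\dots,\theta_n$. By \eqref{delta}, the denominator is $-\delta$
times the denominator of $M$. The second determinant vanishes. Expanding the first
along the row of $\theta_0$, we obtain
\[
\phi_0|_M=\sum_{l=0}^n(-1)^{l+1}\bigl(\tr\sigma_l^++\tr\sigma_l^-\bigr).
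\]
Here $\mu(\sigma_l^+)$ is $(\lambda_0,\dots,\lambda_n)$ with $\lambda_l$ omitted,
and $\mu(\sigma_l^-)$ arises from it by changing the sign of the last entry. By
\eqref{cas} we have $n^2+\tau(\Omega)-\sigma_l^\pm(\Omega_M)=\lambda_l^2$. So
\eqref{char} shows that $\Theta_{\sigma,\xi}(h_t)$ equals
$(-1)^{l+1}e^{-t(\xi^2+\lambda_l^2)}$ for $\sigma=\sigma_l^\pm$ and vanishes for all
other $\sigma$. Weyl's dimension formula, together with
$\prod_{j=0}^{n-1}(n^2-j^2)=(2n)!/2$, gives
\[
(-1)^l\dim\sigma_l^\pm=(-1)^n\,\frac{(2n)!}2\,
\frac{\dim\tau}{\prod_{j\ne l}(\lambda_j^2-\lambda_l^2)} .
\]
Therefore \eqref{planch} becomes
\[
h_t(1)=\frac{C(n)}{\pi}\dim\tau\sum_{l=0}^n
\int_\R e^{-t(\xi^2+\lambda_l^2)}Q_l(i\xi)\,d\xi,\qquad
Q_l(z):=\prod_{j\ne l}\frac{\lambda_j^2-z^2}{\lambda_j^2-\lambda_l^2}.
\]
For $\lambda>0$, the Mellin transform of
$\int_\R e^{-t(\xi^2+\lambda^2)}(i\xi)^{2j}d\xi$ is
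\[
(-1)^j\,\Gamma(j+\tfrac12)\,\Gamma(s-j-\tfrac12)\,\lambda^{2j+1-2s}.
\]
It is regular at $s=0$, with value $-2\pi\int_0^\lambda z^{2j}dz$ (cf.\ \cite{Fr}).
Since $1/\Gamma(s)=s+O(s^2)$, we conclude that
\[
\log T_X^{(2)}(\tau)=-C(n)\vol(X)\dim\tau\sum_{l=0}^n\int_0^{\lambda_l}Q_l(z)\,dz .
\]
By Lagrange interpolation in $z^2$ we have $\sum_lQ_l=1$. So the last sum equals
$\lambda_n+\sum_l\int_{\lambda_n}^{\lambda_l}Q_l(z)\,dz$. The numbers $\lambda_j-m$
are distinct and independent of $m$. Hence $[\lambda_n,\lambda_0]$ has fixed length,
and on this interval every factor of $Q_l$ is bounded uniformly in $m$. The sum is
therefore $m+O(1)$.
\end{proof}

\section{Proof of the main results}\label{secpf}

\subsection{}\label{pf1}
Let $m$ be large. By Proposition \ref{geom} and \eqref{key1},
\begin{equation}\label{estR}
|R(h_t)|\le C\dim\tau\cdot t^{-d/2}e^{-c/t-tm^2/4}.
\end{equation}
Since $c/2t+tm^2/8\ge m\sqrt c/2$, the integral $\int_0^\infty|R(h_t)|\,dt/t$
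decreases exponentially in $m$.

To estimate $U(h_t)$, split the integral defining it at $|v|=\min(t,1)$. The bound
for $w$ gives
\begin{equation}\label{split}
|U(h_t)|\le C\bigl(1+\log^+(1/t)\bigr)
\left(\int_{\R^{2n}}|h_t(n_v)|\,dv+\min(t,1)^{2n}\sup|h_t|\right).
\end{equation}
Now $\min(t,1)^{2n}t^{-d/2}\le\sqrt t$, so Proposition \ref{key} yields
\begin{equation}\label{estU}
|U(h_t)|\le C\dim\tau\cdot m\sqrt t\,\bigl(1+\log^+(1/t)\bigr)e^{-tm^2/2}.
\end{equation}
Substituting $t=x/m^2$, we obtain
\[
\int_0^\infty|U(h_t)|\,\frac{dt}t\le C\dim\tau\int_0^\infty
x^{-1/2}\bigl(1+2\log m+|\log x|\bigr)e^{-x/2}\,dx\le C\dim\tau\cdot\log m .
\]
By \eqref{estR} and \eqref{estU}, the Mellin transform of $U(h_t)+R(h_t)$ converges
absolutely for $\Re(s)>-1/2$. Together with \eqref{dec} and Proposition \ref{l2},
this provides the analytic continuation in \eqref{deftor} and shows that
\begin{equation}\label{diff}
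\log T_X(\tau)-\log T_X^{(2)}(\tau)
=\frac12\int_0^\infty\bigl(U(h_t)+R(h_t)\bigr)\frac{dt}t
=O(\dim\tau\cdot\log m).
\end{equation}
As $\dim\tau=O(m^{n(n+1)/2})$, Theorem \ref{theo1} follows from \eqref{diff} and
Proposition \ref{l2}. \qed

\subsection{}
For Theorem \ref{theo2} we use that $\delta$ vanishes at the identity to order $2n$,
and not merely to order two. This improves \eqref{key2} as follows.

\begin{lem}\label{sharp}
For all sufficiently large $m$ and all $t>0$,
\[
\int_{\R^{2n}}|h_t(n_v)|\,dv\le C\dim\tau\cdot e^{-tm^2/4}\,t^{n-1/2}.
\]
\end{lem}

\begin{proof}
Let $\eta$ be the representation of $K$ on $\wedge^*\pL^*$, and complete the $Z_j$
to an orthonormal basis $(Z_\alpha)$ of $\kL$. Then
$\bigoplus_pW_p=1\otimes W_0-E$, where
\[
E:=-\sum_\alpha\bigl(\eta(Z_\alpha)^2\otimes1
+2\,\eta(Z_\alpha)\otimes\tau(Z_\alpha)\bigr)
\]
commutes with $1\otimes W_0$. We have $\|\tau(Z_\alpha)\|\le Cm$, because
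$\|\tau(\Omega_K)\|\le Cm^2$. Hence
\[
e^{tE}=\sum_{j<2n}\frac{(tE)^j}{j!}+O\bigl(t^n(tm^2)^ne^{Ctm}\bigr).
\]
The finite sum consists of boundedly many terms $t^{a+b}\eta(D)\otimes A$, where
$\|A\|\le Cm^a$ and $D$ is a monomial of degree $e=a+2b$ in the $Z_\alpha$. Such a
term contributes
\[
t^{a+b}\,(D\delta)(k)\,\tr\bigl(e^{-tW_0}A\tau(k)\bigr)
\]
to $\phi_t(k)$, where $D$ acts on $\delta$ by left differentiation. The function
$\delta$ is smooth on $\SO(d)$, it satisfies $|\delta|\le\beta^n$, and $\beta$ is
comparable to the squared distance from the identity. By Taylor's theorem,
$|D\delta|\le C\beta^{n-e/2}$ if $e\le2n$, and $|D\delta|\le C$ otherwise. Moreover
$t^{a+b}m^a=t^{e/2}(tm^2)^{a/2}$, and $t^{e/2}\le t^n(tm^2)^{e/2-n}$ if $e>2n$. For
large $m$, the powers of $tm^2$ and the factor $e^{Ctm}$ are absorbed by one half of
the exponent in $\|e^{-tW_0}\|\le e^{-tm^2/2}$. We obtain
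\[
|\phi_t|\le C\dim\tau\cdot e^{-tm^2/4}\,(t^n+\beta^n).
\]
Write $\beta^n=\sum_\nu b_\nu\tr\nu$ as a finite combination of characters. By Lemma
\ref{abel},
\[
\int H_t[\beta^n](n_v)\,dv=\frac{e^{-n^2t}}{\sqrt{4\pi t}}\,\psi(t),\qquad
\psi(t):=\sum_\nu b_\nu\tr e^{-tB_\nu}.
\]
The function $\psi$ is smooth and bounded on $[0,\infty)$. Its $j$-th derivative at
$0$ is the value of $(Z_1^2+\dots+Z_{2n}^2)^j\beta^n$ at the identity, which is zero
for $j<n$. Thus $|\psi(t)|\le Ct^n$, and the lemma follows from \eqref{pos} and
$\int H_t[1](n_v)\,dv\le(4\pi t)^{-1/2}$.
\end{proof}

Insert Lemma \ref{sharp} and \eqref{key1} into \eqref{split}, and use
$\min(t,1)^{2n}t^{-d/2}\le t^{n-1/2}$. This gives
\[
\int_0^\infty|U(h_t)|\,\frac{dt}t\le C\dim\tau\int_0^\infty
t^{n-3/2}\bigl(1+\log^+(1/t)\bigr)e^{-tm^2/4}\,dt
\le C\dim\tau\cdot m^{1-2n}\log m .
\]
The contribution of $R(h_t)$ to \eqref{diff} is exponentially small, and
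$n(n+1)/2+1-2n=(n-1)(n-2)/2$. This proves the first assertion of Theorem
\ref{theo2}. The second follows from it and Proposition \ref{l2}. \qed

\end{document}
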